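\documentclass[letterpaper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\twodots}{\mathinner{\ldotp\ldotp}}
\newcommand{\rank}{\textnormal{\scshape Rank}}
\newcommand{\ans}{\mathrm{Ans}}
\newcommand{\probes}{\mathrm{Probes}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\evt}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Pat}{P\v{a}tra\c{s}cu}

\title{A Simple Proof of the Lower Bound for Succinct Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A succinct rank structure stores $n$ bits in little more than $n$ bits
  of memory, and reports the number of ones in any prefix. \Pat{} and
  Viola proved that if a query probes $t$ cells of $w \ge \lg n$ bits,
  then $n + n/w^{O(t)}$ bits of memory are needed.

  We give a short, elementary proof of this theorem. If the memory were
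  smaller, we could keep the cells read by a few random queries,
  overwrite all other cells with random bits, and still answer many
  queries approximately. The cells kept are too few to describe a random
  walk that accurately. The proof needs no round elimination, no
  compression scheme, and no estimate of mutual information.
\end{abstract}

\section{Introduction}

\subsection{Redundancy and Query Time}

How much memory does it take to store a bit array $A[1\twodots n]$, if each
sum $\rank(x) = A[1] + \dots + A[x]$ is to be found quickly? The sums
determine the array, so the answer has the form $n+r$, for some
\emph{redundancy} $r \ge 0$.

Jacobson~\cite{Jac89} and Clark and Munro~\cite{CM96} obtained $r = o(n)$
with constant query time. \Pat~\cite{Pat08} made the redundancy fall
exponentially with the query time. In the cell-probe model with cells of
$w = \Omega(\lg n)$ bits, Yu~\cite{Yu19} reached
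$r = \lceil n / w^{\Omega(t)} \rceil$ with $O(t)$ probes. The matching lower
bound appeared in \Pat's preprint~\cite{Pat09}, and then in his paper with
Viola~\cite{PV10}. We reprove it in the following explicit form, without
optimizing the constants.

\begin{theorem} \label{thm:main}
Suppose that a data structure stores every $A \in \{0,1\}^n$ in $n+r$ bits,
and answers every rank query with at most $t$ adaptive probes to $w$-bit
cells. Then
\[ r + 1 ~>~ \frac{n}{(2^{22}\, t w)^{10t}}. \]
In particular, for $n \ge 3$ and $w \ge \lg n$, the space is at least
$n + \lfloor n / w^{O(t)} \rfloor$ bits.
\end{theorem}

The rounding, which is implicit in~\cite{Pat09}, is necessary: the raw array
has $r=0$ and $t = \lceil n/w \rceil$. For $r \ge 1$ it can be absorbed into
the exponent.

\subsection{Earlier Lower Bounds}

The first lower bounds for rank assumed that the array is stored verbatim,
next to a small index; see, for instance,~\cite{GM07,Gol07}.
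Viola~\cite{Vio09} allowed arbitrary representations, but required
non-adaptive probes. We know of two proofs of the unrestricted theorem.

The proof in~\cite{Pat09,PV10} eliminates probes in rounds, by making more
and more cells free to read. Each round is justified by compressing the
input: two batches of queries with correlated answers cannot read disjoint
cells without wasting space. The batch that avoids the other's cells depends
on the input. It must therefore be described in the encoding, and the bound
on mutual information must survive conditioning on an exponentially unlikely
event.

The second proof, by Viola~\cite{Vio23}, derives the theorem from a lower
bound for \emph{sampling} prefix sums, a stronger result that we do not
reprove. It rests on a separator theorem, which restricts the input of a
sampler so that many outputs become almost pairwise independent.

Our proof runs random queries on the unmodified data structure and examines
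them one at a time. This removes the need to name a batch of queries or to
condition on it. The one tool is a standard martingale inequality
(Lemma~\ref{lem:bet}), which is proved in a few lines and used twice. About
the binomial distribution, we need only its variance and a bound on its
largest probability.

Several ingredients are borrowed. From~\cite{Pat09,PV10} come the footprint,
and the plan of charging a constant fraction of a probe to each of a
geometric sequence of scales; summing over disjoint sets of cells goes back
to Fredman and Saks~\cite{FS89}. Viola~\cite{Vio09} compares real cells with
uniform ones, and plays concentration on short intervals against
anti-concentration on long ones. Recording what random executions read, and
making up the rest at random, is a known way to remove a random oracle in
cryptography~\cite{CKP15}. Our contribution is to show that this simulation
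works, approximately, on the memory of a succinct rank structure, and that
the lower bound follows directly.

\section{The Proof}

Throughout, $A$ is uniform in $\{0,1\}^n$, $[n] = \{1,\dots,n\}$, and $\lg$
is the binary logarithm. In place of rank we use the equivalent quantity
$S(x) = 2\,\rank(x) - x$, with $S(0)=0$. Thus $S$ is a random walk with
independent, unbiased $\pm 1$ steps.

\subsection{Two Probability Bounds}

Suppose that a random object is revealed gradually, and undergoes a test at
each step. If the objects in a dense set pass many tests, then those tests
could not all have looked unlikely just before they were made.

\begin{lemma} \label{lem:bet}
Let $\Omega$ be a finite set with the uniform distribution, and let
$\F_0, \dots, \F_m$ be partitions of $\Omega$, each refining the previous
one. For $i \in [m]$, let $\evt_i$ be a union of parts of $\F_i$, and let
$\pi_i(X)$ be the probability of $\evt_i$ conditioned on the part of
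$\F_{i-1}$ that contains $X$. Then, for every nonempty $G \subseteq \Omega$,
\[ \sum_{i=1}^m \Pr[\evt_i \mid G] ~\le~
   \lg \frac{1}{\Pr[G]} + 2 \sum_{i=1}^m \E[\pi_i \mid G]. \]
\end{lemma}

\begin{proof}
Let $W = \prod_{i} 2^{\mathbf{1}[\evt_i]} / (1+\pi_i)$. On each part of
$\F_{i-1}$, the $i$-th factor has mean $1$ and the earlier factors are
constant. Hence $\E[W] = 1$, and $\E[W \mid G] \le 1/\Pr[G]$. By Jensen's
inequality, $\E[\lg W \mid G] \le \lg (1/\Pr[G])$. Now expand $\lg W$ and use
$\lg(1+\pi_i) \le 2\pi_i$.
\end{proof}

As a first application, $s$ bits cannot describe the walk to an accuracy much
better than $\sqrt{n/s}$.

\begin{lemma} \label{lem:sketch}
Let $Z \in \{0,1\}^s$ be a function of $A$, and let a function
$g_z : [n] \to \mathbb{R}$ be given for each $z \in \{0,1\}^s$. Let $D \ge 1$
be an integer, and let $q \in [n]$ be uniform and independent of $A$. If
$\Pr\big[\, |g_Z(q) - S(q)| \le D \,\big] \ge \frac14$, then
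$s + 1 \ge n / (2^{13} D^2)$.
\end{lemma}

\begin{proof}
Put $L = (32D)^2$. Fix a possible value $z$ of $Z$, and a nonempty residue
class $x_0 < \dots < x_m$ of $[n]$ modulo $L$. Let $\F_i$ partition the arrays
by their first $x_i$ bits, and let $\evt_i$ be the event
$|g_z(x_i) - S(x_i)| \le D$.

Given the first $x_{i-1}$ bits, $\evt_i$ asks a sum of $L$ fresh signs to land
in a fixed interval of length $2D$. The sum is even, so at most $D+1 \le 2D$
values qualify. Each has probability at most
$\binom{L}{L/2} 2^{-L} \le 1/\sqrt{L}$. Thus $\pi_i \le \frac{1}{16}$ for
$i \ge 1$. Counting $1$ for $\evt_0$, we get from Lemma~\ref{lem:bet}:
\[ \sum_{i=0}^m \Pr[\evt_i \mid Z=z] ~\le~
   1 + \lg \frac{1}{\Pr[Z=z]} + \frac{m}{8}. \]
Average over $Z$, which turns the logarithm into the entropy $H(Z) \le s$, and
sum over the at most $L$ residue classes. The result is
$\frac{n}{4} \le L(1+s) + \frac{n}{8}$, as required.
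\end{proof}

\subsection{Counting Probes by Scale}

Let $M \in \{0,1\}^{n+r}$ be the memory representing $A$. It is divided into
cells of $w$ bits, the last of which may be shorter. Distinct arrays have
distinct memories, so $M$ is uniform on a set $G$ of density $2^{-r}$ in
$\{0,1\}^{n+r}$.

We will run queries on arbitrary strings $X \in \{0,1\}^{n+r}$. An execution
that is undefined, or that attempts more than $t$ probes, is stopped with
output $0$. Write $\probes(x,X)$ for the set of cells that query $x$ reads on
$X$, and $\ans(x,X)$ for twice its output minus $x$. With $\ans(0,X)=0$, we
have $\ans(x,M) = S(x)$ for all $x$.

Choose queries $q, q_1, q_2, \dots$ uniformly from $[n]$, independently of each
other and of $A$. The first $k$ queries of the sequence read the cells
\[ C_k(X) ~=~ \probes(q_1,X) \cup \dots \cup \probes(q_k,X). \]
The key fact is that, when $k$ grows by a large multiple of $tw$, the fresh
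query $q$ often needs one of the cells that were added. We prove it in
Section~\ref{sec:sim}.

\begin{lemma} \label{lem:scale}
Let $a > r$ be an integer, and suppose that $b = 2^{21} t w a$ is at most $n$.
Then
\[ \Pr\big[\, \probes(q,M) \text{ meets } C_{2b}(M) \setminus C_a(M) \,\big]
   ~>~ \tfrac{1}{10}. \]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k_j = (r+1)(2^{22} t w)^j$, and suppose that $k_{10t} \le n$. The $10t$
sets $C_{k_{j+1}}(M) \setminus C_{k_j}(M)$, for $0 \le j < 10t$, are disjoint.
By Lemma~\ref{lem:scale} with $a = k_j$ and $2b = k_{j+1}$, the query $q$
probes each of them with probability above $\frac{1}{10}$. It then makes more
than $t$ probes in expectation, which is impossible. So $k_{10t} > n$, which is
the first claim.

For the second claim, note that $w \ge 2$. If $t \le w$, then
$2^{22} t w \le w^{24}$, and so $r \ge \lfloor n / w^{240t} \rfloor$. If
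$t > w \ge \lg n$, the same inequality holds because its right side is zero.
\end{proof}

\subsection{A Simulation Argument} \label{sec:sim}

Suppose that Lemma~\ref{lem:scale} fails, that is,
\begin{equation} \label{eq:miss}
\Pr\big[\, \probes(q,M) \text{ meets } C_{2b}(M) \setminus C_a(M) \,\big]
   ~\le~ \tfrac{1}{10}.
\end{equation}
We will use the cells of the first $a$ queries to approximate the walk within
$O(\sqrt{n/b})$, contradicting Lemma~\ref{lem:sketch}.

Let $U \in \{0,1\}^{n+r}$ be uniform and independent of everything else. For a
string $X$, let $X^{(k)}$ agree with $X$ on the cells $C_k(X)$, and with $U$ on
all other cells. Our approximation is
\[ g(x) ~=~ \ans(x, M^{(a)}). \]

The idea is as follows. After $b$ queries, a new answer is usually close to the
answer of a nearby earlier query. Since the redundancy is small, this often
stays true when all unread cells are replaced by noise. By~\eqref{eq:miss}, the
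cells first read after query $q_a$ can be replaced as well, since the new query
rarely looks at them.

\paragraph{A nearby query.}
Let $p(x)$ be the largest of $0, q_1, \dots, q_b$ that is at most $x$. For each
of the $b+1$ samples $q, q_1, \dots, q_b$, consider its distance to the largest
other sample not exceeding it, or to $0$ if there is none. These distances have
the same distribution, and their sum is at most $n$. Hence
\[ \E\big[ (S(q) - S(p(q)))^2 \big] ~=~ \E[\, q - p(q) \,] ~\le~ n/b. \]
Put $D = \lceil \sqrt{10n/b}\, \rceil$. Since $b \le n$, we have
$D^2 \le 20n/b$. By Chebyshev's inequality,
\begin{equation} \label{eq:near}
\Pr\big[\, |S(q) - S(p(q))| > D \,\big] ~\le~ \tfrac{1}{10}.
\end{equation}

\paragraph{The tests.}
Fix $q_1, \dots, q_{2b}$ for the moment. For $b < k \le 2b$, let $\evt_k$ be the
set of strings $X \in \{0,1\}^{n+r}$ such that
\begin{enumerate}
\item[(i)] $\probes(q_k,X)$ is disjoint from $C_{k-1}(X) \setminus C_a(X)$, and
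\item[(ii)] $|\ans(q_k,X) - \ans(p(q_k),X)| \le D$.
\end{enumerate}
Let $\F_k$ partition $\{0,1\}^{n+r}$ according to the executions of
$q_1, \dots, q_k$, that is, the cells read and their contents. Since $p(q_k)$ is
zero or an earlier query, $\evt_k$ is a union of parts of $\F_k$.

The part of $\F_{k-1}$ containing $X$ consists of exactly the strings that agree
with $X$ on $C_{k-1}(X)$. So $X^{(k-1)}$ is a uniform element of this part, and,
in the notation of Lemma~\ref{lem:bet},
$\pi_k(X) = \Pr_U[X^{(k-1)} \in \evt_k]$.

Suppose that $X^{(k-1)} \in \evt_k$. The first $k-1$ queries run identically on
$X$ and $X^{(k-1)}$, so the two strings have the same $C_a$, the same $C_{k-1}$,
and the same answer to $p(q_k)$. The strings $X^{(k-1)}$ and $X^{(a)}$ can differ
only on $C_{k-1}(X) \setminus C_a(X)$. By (i), query $q_k$ avoids these cells on
$X^{(k-1)}$, so it returns the same answer on $X^{(a)}$. By (ii), this answer is
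within $D$ of $\ans(p(q_k),X)$. We have shown that
\begin{equation} \label{eq:pi}
\pi_k(X) ~\le~
  \Pr_U\big[\, |\ans(q_k, X^{(a)}) - \ans(p(q_k),X)| \le D \,\big].
\end{equation}

Apply Lemma~\ref{lem:bet} to the partitions $\F_b, \dots, \F_{2b}$ and the set
$G$ of valid memories, and then average over $q_1, \dots, q_{2b}$:
\[ \sum_{k=b+1}^{2b} \Pr[M \in \evt_k] ~\le~
   r + 2 \sum_{k=b+1}^{2b} \E[\pi_k(M)]. \]
In the $k$-th term of either sum we may replace $q_k$ by $q$, since both are
uniform and independent of $(A, U, q_1, \dots, q_{k-1})$. By~\eqref{eq:miss}
and~\eqref{eq:near}, each term on the left is at least $\frac{8}{10}$.
By~\eqref{eq:pi}, each term on the right is at most
$\theta = \Pr[\, |g(q) - S(p(q))| \le D \,]$. Since $r \le b/10$, this gives
$\theta \ge \frac{7}{20}$. Using~\eqref{eq:near} once more,
\begin{equation} \label{eq:approx}
\Pr\big[\, |g(q) - S(q)| \le 2D \,\big] ~\ge~
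  \tfrac{7}{20} - \tfrac{1}{10} ~=~ \tfrac14.
\end{equation}

\paragraph{The contradiction.}
By averaging, fix $U$ and $q_1, \dots, q_a$ so that~\eqref{eq:approx} holds over
the choice of $A$ and $q$ alone. Let $Z$ be the footprint of these $a$ queries:
the cell contents that they read on $M$, in order, padded to $s = atw$ bits.
Replaying the queries against $Z$ recovers the addresses and contents of
$C_a(M)$. So $Z$ determines $M^{(a)}$, and hence $g$. Lemma~\ref{lem:sketch},
with accuracy $2D$, now gives
\[ s + 1 ~\ge~ \frac{n}{2^{15} D^2} ~\ge~ \frac{b}{20 \cdot 2^{15}}
   ~>~ \frac{b}{2^{20}} ~=~ 2s. \]
This is false, since $s \ge 1$. Lemma~\ref{lem:scale} follows, and with it
Theorem~\ref{thm:main}. \qed

\end{document}
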